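# The gap between the structured singular value and its convex upper bound has exponent 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structured singular value μ of robust control is NP-hard to compute, and in practice it is replaced by a convex upper bound μ̄. Treil proved that μ̄/μ is unbounded. We show that for n complex uncertainties the worst ratio lies between c√(n/log n) and √n. For complex skew-symmetric matrices, which include our examples, its order is exactly √(n/log n). For real matrices with n real scalar uncertainties, the worst ratio is exactly cot(π/2n). The upper bounds extend the Gaussian covering argument in Zhang's paper on Rump's 100 Euro conjecture.

## 1. Introduction

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$. Split the coordinates of $\mathbb K^N$ into $n$ blocks, with orthogonal projections $P_1,\dots,P_n$. We write $\|\cdot\|$ for Euclidean and operator norms, $\rho$ for the spectral radius, and $\log$ for the natural logarithm. For $A\in\mathbb K^{N\times N}$, the structured singular value and its convex upper bound [3, 9] are

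$$\mu_{\mathbb K}(A)=\frac1{\min\{\|\Delta\|:\ \Delta\text{ block diagonal over }\mathbb K,\ \det(I-\Delta A)=0\}},$$

$$\bar\mu(A)=\inf\Big\{\|DAD^{-1}\|:\ D=\sum_i d_iP_i,\ d_i>0\Big\}.$$

We set $\mu_{\mathbb K}(A)=0$ if no such $\Delta$ exists. Both $\mu_{\mathbb K}(A)$ and $\rho(A)$ are at most $\bar\mu(A)$. Solving $x=\Delta Ax$ for $\Delta$ block by block shows that, for $\lambda>0$,

$$\mu_{\mathbb K}(A)\ge\lambda\iff \exists\,x\in\mathbb K^N\setminus\{0\}:\ \|P_iAx\|\ge\lambda\|P_ix\|\ \text{ for all } i. \tag{1}$$

For scalar blocks ($N=n$), $\mu_{\mathbb K}$ is therefore Rump's sign-real or sign-complex spectral radius.

Let $G_{\mathbb K}(n)$ be the least constant such that $\bar\mu(A)\le G_{\mathbb K}(n)\,\mu_{\mathbb K}(A)$ for all $A\in\mathbb K^{n\times n}$ with scalar blocks. Let $G_{\rm full}(n)$ be the corresponding constant for $n$ complex blocks of arbitrary sizes. These constants measure how badly the standard robustness test can underestimate a stability margin.

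### Previous results

- Doyle proved $G_{\rm full}(n)=1$ for $n\le3$. An example of Morton and Doyle gives $G_{\mathbb C}(4)>1$. See [3, 9, 14].
- Boundedness of the ratio was posed as an open problem in [12]. Treil [13] proved $G_{\mathbb C}(n)\to\infty$. I know of no earlier lower bound of polynomial order. I recall a conjecture, attributed to Megretski, that the growth is only logarithmic, but I cannot cite a printed statement of it.
- Megretski [7] proved a linear upper bound. The classical inequality $\bar\mu(A)\le\rho(|A|)$ and Zhang's theorem $\rho(|A|)\le n\mu_{\mathbb K}(A)$ [15] give $G_{\mathbb K}(n)\le n$.
- In the real case, Rump's work [10, 11] gives linear growth. His example, recalled in Section 3, yields $G_{\mathbb R}(n)\ge\cot(\pi/2n)$.

### New results

**Theorem 1.** For every $n\ge2$,

$$\sqrt{\frac{n-1}{64+32\log n}}\ \le\ G_{\mathbb C}(n)\ \le\ \sqrt{n-1},\qquad G_{\mathbb C}(n)\le G_{\rm full}(n)\le\sqrt n .$$

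The lower bound is witnessed by an explicit complex skew-symmetric matrix.

Both complex gaps are thus $n^{1/2-o(1)}$. In particular, no logarithmic bound holds.

**Theorem 2.** For every $n\ge2$, $\ G_{\mathbb R}(n)=\cot\dfrac{\pi}{2n}$.

**Theorem 3.** Let $n\ge2$, and let $A\in\mathbb C^{n\times n}$ satisfy $A^T=\pm A$. Then, for scalar blocks,

$$\bar\mu(A)\le 800\sqrt{\frac n{\log n}}\ \mu_{\mathbb C}(A).$$

Hence the worst ratio over complex skew-symmetric matrices has order exactly $\sqrt{n/\log n}$.

### Method

Zhang [15] observes that if (1) has no solution, then the $n$ sets on which one inequality fails cover the punctured space. Their Gaussian measures must then sum to at least 1. He uses the standard Gaussian measure and obtains conditions on the row norms of $A$.

We choose the covariance by convex duality, which makes the same argument detect $\bar\mu$. Gaussian rounding of semidefinite programs has a long history, and [6] is a close relative. For Theorem 3 we allow the Gaussian vector to violate a few inequalities and repair it by a fixed-point argument.

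The lower bound in Theorem 1 comes from a discretization of the planar Cauchy transform. As I recall it, Treil's proof also uses a singular integral operator, and the idea of looking at such kernels should be credited to him.

## 2. Upper bounds by Gaussian covering

The following duality statement is standard (compare [1, 9]).

**Lemma 4.** Let $\beta=\bar\mu(A)>0$. There is a matrix $X\succeq0$ over $\mathbb K$ with $\operatorname{tr}X=1$ and

$$\operatorname{tr}(P_iAXA^*)\ge\beta^2\operatorname{tr}(P_iX)\qquad(1\le i\le n).$$

*Proof.* As $X$ ranges over the positive semidefinite matrices of trace 1, the vectors $\big(\operatorname{tr}P_i(AXA^*-\beta^2X)\big)_{i}$ form a compact convex subset of $\mathbb R^n$. Suppose this set misses the nonnegative orthant. Strict separation gives $D=\sum d_iP_i$ with $d_i\ge0$ such that $\operatorname{tr}X(A^*DA-\beta^2D)<0$ for every such $X$. Thus $A^*DA\prec\beta^2D$. This forces $D\succ0$ and $\|D^{1/2}AD^{-1/2}\|<\beta$, a contradiction. ∎

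Parts (a) and (b) of the next lemma are Zhang's scalar estimates [15]. Part (c) handles blocks of any size.

**Lemma 5.** Let $g$ be a standard Gaussian vector over $\mathbb K$, and let $\alpha>1$. Let $Q_1,Q_2\succeq0$ satisfy $\operatorname{tr}Q_1\ge\alpha\operatorname{tr}Q_2$. Then $\mathbb P(g^*Q_1g<g^*Q_2g)$ is at most

- (a) $1/(1+\alpha)$, if $\mathbb K=\mathbb C$ and $Q_1,Q_2$ have rank at most one;
- (b) $\frac2\pi\arctan\alpha^{-1/2}$, if $\mathbb K=\mathbb R$ and $Q_1,Q_2$ have rank at most one;
- (c) $1/\alpha$, if $\mathbb K=\mathbb C$ and the ranks are arbitrary.

*Proof.* The case $Q_2=0$ is trivial, so normalize $\operatorname{tr}Q_2=1$. Let $p$ and $q$ be the traces of the positive and negative parts of $Q=Q_1-Q_2$. If $\Pi$ is the negative spectral projection of $Q$, then $q=-\operatorname{tr}\Pi Q\le\operatorname{tr}\Pi Q_2\le1$. Hence

$$p\ge q+\alpha-1\ge\alpha q,\qquad p>0 .$$

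Diagonalizing $Q$ gives $g^*Qg=Y-Y'$, where $Y,Y'\ge0$ are independent with means $p,q$. In cases (a) and (b), $Q$ has at most one eigenvalue of each sign.

In case (a), $Y$ and $Y'$ are exponential, so $\mathbb P(Y<Y')=q/(p+q)\le1/(1+\alpha)$.

In case (b), $Y=pg_1^2$ and $Y'=qg_2^2$, where $g_1/g_2$ is a standard Cauchy variable. So $\mathbb P(Y<Y')=\frac2\pi\arctan\sqrt{q/p}$.

In case (c), $Y$ is a sum of independent exponential variables. View them as the durations of consecutive stages. By memorylessness, $\mathbb E(Y-s\mid Y>s)\le p$ for every $s\ge0$. Thus $p\le s+p\,\mathbb P(Y>s)$, that is, $\mathbb P(Y\le s)\le s/p$. Conditioning on $Y'$ gives $\mathbb P(Y<Y')\le q/p\le1/\alpha$. ∎

**Proof of the upper bounds in Theorems 1 and 2.** Fix $\lambda>\mu_{\mathbb K}(A)$ and put $\alpha=\bar\mu(A)^2/\lambda^2$. We bound $\sqrt\alpha$ by the claimed constant. All three constants are at least 1, so we may assume $\alpha>1$.

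Take $X$ from Lemma 4 and put $x=X^{1/2}g$, which is nonzero almost surely. By (1), almost surely at least one of the events

$$E_i=\{\|P_iAx\|<\lambda\|P_ix\|\}$$

occurs. Hence $\sum_i\mathbb P(E_i)\ge1$. Apply Lemma 5 with $Q_1=X^{1/2}A^*P_iAX^{1/2}$ and $Q_2=\lambda^2X^{1/2}P_iX^{1/2}$. The three cases give

$$1\le\frac n{1+\alpha},\qquad 1\le\frac{2n}\pi\arctan\alpha^{-1/2},\qquad 1\le\frac n\alpha .$$

So $\sqrt\alpha$ is at most $\sqrt{n-1}$, $\cot(\pi/2n)$ and $\sqrt n$, respectively. Now let $\lambda\downarrow\mu_{\mathbb K}(A)$. ∎

From here on all blocks are scalar, $\mu$ means $\mu_{\mathbb C}$, and $Z=\operatorname{diag}(z_1,\dots,z_n)$.

## 3. Equality in the real case

We use Rump's matrix $T=(\operatorname{sgn}(j-i))_{i,j=1}^n$ from [10]. Its principal submatrices have the same form. Those of odd order are singular. Those of even order have Pfaffian 1, by induction and expansion along the first row. Therefore

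$$\det(I-ZT)=\sum_{|J|\text{ even}}\ \prod_{j\in J}z_j=\frac12\prod_j(1+z_j)+\frac12\prod_j(1-z_j).$$

This is positive when all $z_j\in(-1,1)$, so $\mu_{\mathbb R}(T)\le1$. It vanishes when all $z_j=\mathrm i\tan(\pi/2n)$, so $\bar\mu(T)\ge\rho(T)\ge\cot(\pi/2n)$. Together with Section 2, this proves Theorem 2. ∎

## 4. The lower bound in the complex case

For distinct points $t_1,\dots,t_n\in\mathbb C$, define a skew-symmetric matrix $C$ and a number $S$ by

$$c_{ij}=\frac1{t_i-t_j}\quad(i\ne j),\qquad c_{ii}=0,\qquad S=\max_i\sum_{j\ne i}\frac1{|t_i-t_j|^2}.$$

We shall see that $\mu(C)$ is controlled by $\sqrt S$, while $\bar\mu(C)$ is the full operator norm.

The next identity is classical. It is equivalent to $\det\big(1/(t_i-t_j)\big)=\operatorname{Haf}\big(1/(t_i-t_j)^2\big)$, where both matrices have zero diagonal.

**Lemma 6.** We have

$$\det(I-ZC)=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}\frac{z_iz_j}{(t_i-t_j)^2},$$

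where $\mathcal M$ runs over all sets of disjoint pairs in $\{1,\dots,n\}$, including the empty set.

*Proof.* Expand the determinant over permutations. A fixed point contributes the factor 1. A cycle $\gamma$ on a set $J$ with $|J|\ge2$ contributes the factor $-\prod_{i\in J}z_ic_{i\gamma(i)}$. For $J=\{i,j\}$ this is $z_iz_j/(t_i-t_j)^2$.

Group the permutations by their partition into orbits. It then suffices to show that, for $|J|\ge3$, the sum of $\prod_{i\in J}c_{i\gamma(i)}$ over all cyclic permutations $\gamma$ of $J$ is zero.

Fix $l\in J$. Each such $\gamma$ arises uniquely by inserting $l$ into an edge $i\to j$ of a cyclic permutation $\gamma'$ of $J\setminus\{l\}$. The insertion multiplies the product by

$$\frac{c_{il}c_{lj}}{c_{ij}}=\frac1{t_i-t_l}-\frac1{t_j-t_l}.$$

The sum of these factors over the edges of $\gamma'$ telescopes to zero. ∎

**Proposition 7.** $\mu(C)\le2\sqrt S$.

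*Proof.* We use the standard recursion for matching polynomials, as in Heilmann and Lieb [5]. Suppose $\|Z\|\le1/(2\sqrt S)$, and put $w_{ij}=z_iz_j/(t_i-t_j)^2$. Then $\sum_{j\ne i}|w_{ij}|\le1/4$ for every $i$.

Let $F(V)$ be the sum in Lemma 6, restricted to pairs inside $V\subseteq\{1,\dots,n\}$. Then $F(\emptyset)=1$, and for $i\in V$,

$$F(V)=F(V\setminus\{i\})+\sum_{j\in V\setminus\{i\}}w_{ij}\,F(V\setminus\{i,j\}).$$

We claim that $|F(V)|\ge\frac12|F(V\setminus\{i\})|>0$. By induction on $|V|$, we have $F(V\setminus\{i\})\neq0$ and $|F(V\setminus\{i,j\})|\le2|F(V\setminus\{i\})|$. The recursion then gives $|F(V)|\ge(1-2\cdot\frac14)\,|F(V\setminus\{i\})|$, which proves the claim. Hence $\det(I-ZC)\ne0$. ∎

**Lemma 8.** Let $B^T=\pm B$ and $\kappa=\|B\|$. Choose unit vectors $u,v$ with $Bv=\kappa u$ and $B^*u=\kappa v$, and put

$$X=\tfrac12(vv^*+\bar u\bar u^*),\qquad p_i=\tfrac12(|u_i|^2+|v_i|^2).$$

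Then $X_{ii}=p_i$ and $(BXB^*)_{ii}=\kappa^2p_i$. Moreover $\bar\mu(B)=\|B\|$.

*Proof.* We have $B\bar u=\pm\overline{B^*u}=\pm\kappa\bar v$. So $BXB^*=\frac{\kappa^2}2(uu^*+\bar v\bar v^*)$, which gives the diagonal entries. For any positive diagonal $D$,

$$\kappa^2\operatorname{tr}(DXD)=\operatorname{tr}(DBXB^*D)\le\|DBD^{-1}\|^2\operatorname{tr}(DXD).$$

Hence $\bar\mu(B)\ge\kappa$. Taking $D=I$ gives equality. ∎

**Proof of the lower bound in Theorem 1.** Let $m=\lceil\sqrt n\rceil$, so that $(m-1)^2\le n-1$. Choose any $n$ distinct points $t_i$ of an $m\times m$ square grid with spacing 1, centred at the origin.

At most $8r$ grid points lie at $\ell_\infty$-distance $r$ from a given grid point. Therefore

$$S\le\sum_{r=1}^{m-1}\frac{8r}{r^2}\le8+4\log n .$$

Proposition 7 gives $\mu(C)^2\le32+16\log n$.

Now let $t=(t_1,\dots,t_n)^T$ and let $\mathbf 1$ be the all-ones vector. Then

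$$t^TC\mathbf 1=\sum_{i<j}\Big(\frac{t_i}{t_i-t_j}+\frac{t_j}{t_j-t_i}\Big)=\frac{n(n-1)}2 .$$

Since $|t_i|^2\le(m-1)^2/2\le(n-1)/2$, we have $\|t\|\,\|\mathbf 1\|\le n\sqrt{(n-1)/2}$. By Lemma 8,

$$\bar\mu(C)^2=\|C\|^2\ge\frac{n-1}2 .$$

Comparing the two estimates completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

We show that a large gap forces many large singular values, whereas $\mu$ limits the Frobenius norm.

**Lemma 9.** For every $A\in\mathbb C^{n\times n}$ and every $i$, $\ \sum_j|a_{ij}a_{ji}|\le\mu(A)^2$.

*Proof.* By homogeneity, it suffices to assume $\mu(A)<1$ and prove that the sum is at most 1. Take $i=1$ and write $A=\begin{pmatrix}a_{11}&r\\ c&A'\end{pmatrix}$. Choose a diagonal unitary $\Omega$ with $r\Omega c=\sum_{j>1}|a_{1j}a_{j1}|$.

For $|s|,|z|\le1$ and $\Delta=\operatorname{diag}(z,s\Omega)$, the matrix $I-A\Delta$ is invertible. Taking $z=0$ shows that $I-sA'\Omega$ is invertible. Its Schur complement in $I-A\Delta$ is $1-z\varphi(s)$, where

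$$\varphi(s)=a_{11}+s\,r\Omega(I-sA'\Omega)^{-1}c .$$

This complement never vanishes, so $|\varphi|<1$ on the unit disc. The Schwarz–Pick inequality $|\varphi(0)|^2+|\varphi'(0)|\le1$ is the desired bound. ∎

Write $\log_+=\max(\log,0)$.

**Proposition 10.** Let $A^T=\pm A$ have singular values $\sigma_1,\dots,\sigma_n$. For $\tau>0$ put

$$k=2+\sum_j\log_+(\sigma_j^2/\tau^2).$$

If $\|A\|\ge400\,\tau\sqrt k$, then $\mu(A)\ge2\tau$.

*Proof.* **Step 1: reweighting.** This step is in the spirit of the leverage-score reweighting in [2]. Let $L$ be the positive part of $\tau^{-2}A^*A-I$. Then $A^*A\preceq\tau^2(I+L)$ and $\log\det(I+L)=k-2$.

Among diagonal matrices $W$ with entries in $[0,1]$, choose one maximizing

$$\Phi(W)=\|WAW\|\,\det(I+WLW)^{-1/k}.$$

Put

$$B=WAW,\qquad \kappa=\|B\|,\qquad M=I+WLW,\qquad H=I-M^{-1}\succeq0 .$$

Then $\kappa\ge\Phi(W)\ge\Phi(I)\ge\|A\|/e$. Also $\mu(B)\le\mu(A)$, because $\det(I-\Delta B)=\det(I-W\Delta WA)$. Since $B^*B\preceq WA^*AW\preceq\tau^2M$ and $M\succeq I$,

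$$\|BM^{-1}f\|\le\tau\|f\|\qquad(f\in\mathbb C^n). \tag{2}$$

As $B^T=\pm B$, we may take $u,v,X,p_i$ from Lemma 8. Replace $W$ by $W_s=W(I-sP_i)$ for small $s>0$. Then

$$\|W_sAW_s\|\ge\operatorname{Re}\,u^*(I-sP_i)B(I-sP_i)v=\kappa\,(1-2sp_i+O(s^2)),$$

$$\det(I+W_sLW_s)=\det M\cdot(1-2sH_{ii}+O(s^2)).$$

Maximality of $\Phi(W)$ gives $H_{ii}\le kp_i$. Since $H\succeq0$,

$$|H_{ij}|\le k\sqrt{p_ip_j}. \tag{3}$$

**Step 2: a Gaussian vector with few bad coordinates.** Let $x=X^{1/2}g$, with $g$ standard complex Gaussian. Put

$$y=Bx,\qquad m_i=|x_i|+\sqrt{p_i},\qquad b=\sum_{i:\ |y_i|<6\tau m_i}m_i^2 .$$

Let $\varepsilon=6\tau/\kappa$. By hypothesis, $\varepsilon\le6e/(400\sqrt k)\le1/(24\sqrt k)$.

If $p_i=0$, then $m_i=0$. Otherwise $\xi=x_i/\sqrt{p_i}$ and $\eta=y_i/(\kappa\sqrt{p_i})$ are jointly complex Gaussian, each of variance 1, by Lemma 8. Write $\xi=a\eta+\xi'$, where $|a|\le1$ and $\xi'$ is independent of $\eta$ with variance at most 1.

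The event $|y_i|<6\tau m_i$ is the event $|\eta|<\varepsilon(1+|\xi|)$. Since $\varepsilon\le1/2$, on this event

$$|\eta|<2\varepsilon(1+|\xi'|)\qquad\text{and}\qquad1+|\xi|\le2(1+|\xi'|).$$

Condition on $\xi'$ and use $\mathbb P(|\eta|<s)\le s^2$. The contribution of index $i$ to $\mathbb Eb$ is then at most

$$16\varepsilon^2p_i\,\mathbb E(1+|\xi'|)^4\le16\varepsilon^2p_i\cdot8(1+\mathbb E|\xi'|^4)\le384\,\varepsilon^2p_i .$$

As $\sum p_i=1$, we get $\mathbb Eb\le2/(3k)$. Fix an outcome with $b\le3/(4k)$.

**Step 3: repairing the bad coordinates.** Consider the nonempty compact convex set

$$\mathcal K=\Big\{f\in\mathbb C^n:\ |f_i|\le m_i\text{ for all }i,\ \ \sum_im_i|f_i|\le1/k\Big\}.$$

Let $f\in\mathcal K$. Then $\|f\|^2\le1/k$. By (3), $|(Hf)_i|\le\sqrt{p_i}$, so

$$|(x+Hf)_i|\le m_i . \tag{4}$$

Define $x^f=x+Hf-f=x-M^{-1}f$ and $y^f=Bx^f$. By (2), $\|y^f-y\|^2\le\tau^2/k$. Define continuous cutoffs by

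$$\theta_i(f)=\min\Big\{1,\ \max\Big\{0,\ 2-\frac{|y^f_i|}{2\tau m_i}\Big\}\Big\}\quad\text{if }m_i>0,$$

and $\theta_i(f)=0$ if $m_i=0$.

If $\theta_i(f)>0$, then $|y_i^f|<4\tau m_i$. So either $|y_i|<6\tau m_i$ or $|y^f_i-y_i|>2\tau m_i$. Consequently

$$\sum_{i:\ \theta_i(f)>0}m_i^2\le b+\frac{\|y^f-y\|^2}{4\tau^2}\le\frac1k . \tag{5}$$

By (4) and (5), the continuous map $f\mapsto\big(\theta_i(f)\,(x+Hf)_i\big)_i$ sends $\mathcal K$ into itself. Brouwer's theorem gives a fixed point $f$, and for this $f$,

$$x_i^f=(1-\theta_i(f))\,(x+Hf)_i .$$

If $x_i^f\ne0$, then $m_i>0$ and $\theta_i(f)<1$, so $|y_i^f|>2\tau m_i\ge2\tau|x_i^f|$. Thus $|(Bx^f)_i|\ge2\tau|x_i^f|$ for all $i$.

Finally, $x^f\ne0$. Otherwise $y^f=0$, so $\theta_i(f)=1$ whenever $m_i>0$. Then (5) would give $1=\sum p_i\le\sum m_i^2\le1/k\le1/2$.

By (1), $\mu(A)\ge\mu(B)\ge2\tau$. ∎

**Proof of Theorem 3.** Assume $A\ne0$. By Lemma 8, $K:=\|A\|=\bar\mu(A)$. By Theorem 1, $\mu(A)>0$, so we may normalize $\mu(A)=1$. Since $|a_{ij}|=|a_{ji}|$, Lemma 9 gives

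$$\sum_j\sigma_j^2=\sum_{i,j}|a_{ij}|^2\le n .$$

If $K\le800\,n^{1/4}$ we are done, because $\log n\le\sqrt n$. So assume $K>800\,n^{1/4}$.

For $\tau\ge1$ the conclusion of Proposition 10 fails, so

$$K^2<400^2\tau^2\Big(2+\sum_j\log_+\frac{\sigma_j^2}{\tau^2}\Big).$$

For $1\le\tau\le K/800$ we have $2\cdot400^2\tau^2\le K^2/2$, and hence

$$\frac{K^2}2\le400^2\,\tau^2\sum_j\log_+\frac{\sigma_j^2}{\tau^2}.$$

Integrate against $d\tau/\tau$ over this range, using $\int_0^\infty\tau\log_+(\sigma^2/\tau^2)\,d\tau=\sigma^2/2$. This gives

$$K^2\log\frac K{800}\le400^2\sum_j\sigma_j^2\le400^2n .$$

Since $\log(K/800)>\frac14\log n$, we conclude that $K\le800\sqrt{n/\log n}$. The matching lower bound for skew-symmetric matrices was proved in Section 4. ∎

## 6. A consequence, and what remains open

In connection with the circle criterion, Megretski asked about the following constants (see [8]). Let $\gamma_n$ be the least number such that every real $n\times n$ circulant $A$ with $\|A\|\ge\gamma_n$ admits a real $x\ne0$ with $|Ax|\ge|x|$ entrywise. He asked whether $\gamma_n$ is bounded, and he and Rump showed that it is not [8, 11]. Theorem 2 gives the exact value for odd $n$.

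**Corollary 11.** For $n\ge2$ we have $\gamma_n\le\cot(\pi/2n)$, with equality for odd $n$.

*Proof.* Circulants are normal [4], so $\bar\mu(A)=\|A\|$. The upper bound follows from Theorem 2 and (1).

For odd $n$, conjugating the matrix $T$ of Section 3 by $\operatorname{diag}((-1)^j)$ gives a circulant with $\mu_{\mathbb R}\le1$ and norm at least $\cot(\pi/2n)$. By (1), its multiples by positive factors less than 1 admit no such $x$. ∎

For general complex matrices, Theorem 1 determines the growth exponent but leaves a factor of order $\sqrt{\log n}$ between the two bounds. I have not closed this gap. Theorem 3 shows that symmetric and skew-symmetric examples cannot improve the order of the lower bound.
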